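\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Great circles in the Gauss image]{Great circles in the Gauss image of constant mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do Carmo conjectured that the Gauss image of a complete surface of $\R^3$ with non-zero constant mean curvature contains a great circle. We study this problem by averaging over translates of the Gauss map. The stronger version of the conjecture, which asks for a neighbourhood of a great circle, is disproved. For surfaces which are embedded, or parabolic, or have subexponential area growth, or have finitely many umbilics, we show that it can fail only if a limit of the surface is tangent to a plane along a curve, and that the closure of the Gauss image always contains a great circle. The original conjecture is proved for all doubly periodic surfaces.
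\end{abstract}

\maketitle

\section{Introduction}

The size of the Gauss image is a classical global question about complete surfaces of $\R^3$ with constant mean curvature $H$. When $H=0$ it is well understood: the normals of a non-flat complete minimal surface are dense \cite{O} and omit at most four directions \cite{F}. When $H\neq0$, Hoffman, Osserman and Schoen \cite{HOS} proved that only the right circular cylinder has its Gauss image in a closed hemisphere. The Gauss image of an unduloid is a band about a great circle, which can be arbitrarily thin, and do Carmo made the following conjecture (see \cite{S}).
\begin{quote}
(A) \emph{The Gauss image of a complete surface with constant mean curvature $H\neq0$ contains a great circle.}
\end{quote}
Seaman \cite{S} proved (A) for helicoidal surfaces. It is immediate for compact surfaces and for those with a non-cylindrical Delaunay end, and we know of no other general result. The conjecture is also quoted in a stronger form, which all these examples satisfy.\footnote{We recall this wording from the literature on Gauss maps in homogeneous spaces around \cite{FR}, and we have not traced its origin.}
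\begin{quote}
(B) \emph{Unless the surface is a right circular cylinder, its Gauss image contains a neighbourhood of a great circle.}
\end{quote}

In this paper we disprove (B), and we show that in a large class of surfaces the feature displayed by our counterexample is the only obstruction. Torralbo and Urbano \cite{TU} pair two Gauss maps, with opposite Hopf differentials, into a minimal surface of $\s^2\times\s^2$. We pair the Gauss map of a constant mean curvature surface with that of a cylinder. This is the case of their correspondence which gives minimal surfaces of $\s^2\times\R$ (see also \cite{H,HKS}). Conjectures (A) and (B) then become statements on the projections of a minimal surface whose K\"ahler functions stay away from $\pm1$.

The paper is organized as follows. Section~\ref{sec:prel} fixes the notation, introduces limits and stable values, and describes the pairing.

In Section~\ref{sec:proj} we find a great circle in each projection of such a minimal surface (Theorem~\ref{thm:proj}). We attach to every pair of omitted points a mean winding, in the spirit of Schwartzman's asymptotic cycles \cite{Sc}, and we prove that all these windings are parallel. Their product with the mean flux of the harmonic map is a vector of $\R^3$, and a sign computation shows that no omitted point is orthogonal to it. The product rule for means which we use is the div-curl lemma of stochastic homogenization \cite{JKO}.

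In Section~\ref{sec:gauss} we apply this to Gauss maps (Theorem~\ref{thm:main}). Umbilics are removed by passing to limits of translations, as in the work of Meeks and Tinaglia \cite{MT1}. They are counted by a formula resembling the one for complex points in \cite[Lemma 1]{TU}.

Finally, Section~\ref{sec:periodic} deals with doubly periodic surfaces and contains the counterexample. The results can be summarized as follows, for complete surfaces with constant $H\neq0$.
\begin{quote}\itshape
\begin{enumerate}
\item Conjecture {\rm(B)} is false. There are properly immersed cylinders, other than the circular ones, whose Gauss image meets a closed half great circle in a single point.
\item Suppose that the surface is embedded, or parabolic, or has subexponential area growth, or has finitely many umbilics. Then its Gauss image contains a neighbourhood of a great circle, unless some limit of the surface is tangent to a plane along a curve. In every case the closure of the Gauss image contains a great circle.
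\item Conjecture {\rm(A)} holds whenever the two fundamental forms are doubly periodic. This includes Seaman's theorem.
\end{enumerate}
\end{quote}
We do not prove (A) in full. It remains open for the surfaces of Definition~\ref{def:exc}, which have exponential area growth and an umbilic in every disc of some fixed radius. Outside the doubly periodic case, we also cannot remove the closure in (2) when a limit is tangent to a plane along a curve.

\section{Preliminaries}\label{sec:prel}

\subsection{Constant mean curvature surfaces}
By an \emph{$H$-surface} we mean a complete connected immersed surface $f:\Sigma\to\R^3$ with a unit normal $N$ such that $dN=df\circ A$ and $\operatorname{tr}A=2$. This normalization is achieved by a homothety and a choice of normal. We orient $\Sigma$ by $N$ and write the principal curvatures as $1\pm\kappa$, with $\kappa\geq0$. Then $dN$ never vanishes, $K=1-\kappa^2$ and $N^*\omega=K\,dA$, where $\omega$ is the area form of $\s^2$.

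The Gauss map is harmonic \cite{RV}, that is, $\Delta N+|\nabla N|^2N=0$, and so it is real analytic. Its Hopf differential $\Theta=\langle N_z,N_z\rangle\,dz^2$ is holomorphic. If the metric is $e^{2u}|dz|^2$, then $|\langle N_z,N_z\rangle|=\kappa e^{2u}$. Hence, unless the surface is a round sphere,
\begin{equation}\label{eq:umb}
\Delta\log\kappa=2K+2\pi\sum_x d_x\,\delta_x,
\end{equation}
where $x$ runs over the umbilics and $d_x\geq1$ is the order of $\Theta$ at $x$.

In a conformal parameter $z=x+iy$ the immersion is recovered from $N$ by (cf.\ \cite{Ke})
\begin{equation}\label{eq:ken}
2f_x=N_x+N_y\times N,\qquad 2f_y=N_y+N\times N_x .
\end{equation}
Conversely, for any harmonic $N:\C\to\s^2$ this system is integrable, because $N\times\Delta N=0$. Its solution satisfies $f_y=N\times f_x$ and $\langle N_x,f_x\rangle+\langle N_y,f_y\rangle=2|f_x|^2$. So it is an $H$-surface with Gauss map $N$ if $|f_x|$ is bounded away from zero.

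Let $F$ be a harmonic map from a connected surface to $\s^2$, and let $\ell=\langle F,\nu\rangle\not\equiv0$ with $\nu\in\R^3$. By \cite{C}, near any of its points the zero set of $\ell$ is a finite union of smooth arcs through that point, with distinct tangents. There is more than one arc exactly when $\nabla\ell=0$, and such points are isolated.

\subsection{Limits and stable values}
An $H$-surface $f_\infty:\Sigma_\infty\to\R^3$ is a \emph{limit} of $f$ if for every compact domain $D\subset\Sigma_\infty$ there are immersions $\iota_n:D\to\Sigma$ and vectors $b_n$ such that $f\circ\iota_n+b_n\to f_\infty$ smoothly. Coverings and limits of a limit are again limits. If $\kappa$ is bounded, the usual compactness theorem provides, for any sequence $x_n\in\Sigma$, a subsequence and a limit with a point $x_\infty$ such that $\iota_n(x_\infty)=x_n$. Notice that an $H$-surface is tangent to a plane along a curve if and only if $N$ is constant along that curve.

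A point $p\in\s^2$ is a \emph{stable value} of a map $F$ if there is a closed disc $D$ in its domain with $p\notin F(\partial D)$ and $\deg(F,D,p)\neq0$. Stable values form an open set, and $p$ is attained by every map uniformly close to $F$ on $D$. In particular, stable values of the Gauss map of a limit of $f$ are values of $N$.

\begin{lemma}\label{lm:int}
Let $F$ be a real analytic map from a surface to $\s^2$, with nowhere vanishing differential, which is not constant along any curve. Then its fibres are discrete. Moreover, if $F_n\to F$ smoothly on compact sets, then for every $p\in\s^2$ and every compact set $D$,
\[
\limsup_{n\to\infty}\int_D\dist(F_n,p)^{-1}\,dA<\infty .
\]
\end{lemma}

\begin{proof}
It is enough to work near a point $z_0$ with $F(z_0)=p$. Write $F=(F^1,F^2)$ in analytic coordinates centred at $p$, with $dF^1(z_0)\neq0$. Complete $s=F^1$ to analytic coordinates $(s,t)$ centred at $z_0$. The function $t\mapsto F^2(0,t)$ is not identically zero, so it has a zero of finite order $l\geq1$ at $t=0$. Thus $z_0$ is isolated in its fibre.

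For large $n$, $(F_n^1,t)$ are coordinates on a fixed neighbourhood of $z_0$, and in them $|\partial_t^lF_n^2|\geq c>0$. Hence the set $\{|F_n^1|<r,\ |F_n^2|<r\}$ has area at most $Cr^{1+1/l}$. Summing over dyadic values of $r$ gives the bound.
\end{proof}

\subsection{Minimal surfaces of $\s^2\times\s^2$}
An immersion $\Phi=(\Phi_1,\Phi_2):\Sigma\to\s^2\times\s^2$ of a Riemann surface is conformal and minimal if and only if its factors are harmonic and have opposite Hopf differentials. Its \emph{K\"ahler functions} are
\[
C_1=\operatorname{Jac}\Phi_1+\operatorname{Jac}\Phi_2,\qquad C_2=\operatorname{Jac}\Phi_1-\operatorname{Jac}\Phi_2,
\]
and they take values in $[-1,1]$. If the induced metric is $e^{2u}|dz|^2$, then (see \cite[Section 3]{TU})
\begin{equation}\label{eq:hopf}
16\,|\langle(\Phi_1)_z,(\Phi_1)_z\rangle|^2=e^{4u}(1-C_1^2)(1-C_2^2).
\end{equation}
The following is the version of \cite[Corollary 1]{TU} that we need.

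\begin{lemma}\label{lm:pair}
Let $f$ be a simply connected $H$-surface with $0<\inf\kappa\leq\sup\kappa<\infty$. Then there is a global conformal parameter $z=x+iy\in\C$ with $\Theta=dz^2$, and
\[
\Phi=\bigl(N,(\cos2y,\sin2y,0)\bigr):\C\to\s^2\times\s^2
\]
is a complete minimal immersion with $\sup C_j^2<1$, $j=1,2$.
\end{lemma}

\begin{proof}
The flat metric $|\Theta|$ is $\kappa$ times the induced one. So it is complete, and $z=\int\sqrt\Theta$ is an isometry onto $\C$. The induced metric is $e^{2v}|dz|^2$ with $\kappa=e^{-2v}$, so $v$ is bounded, and the Gauss equation is the sinh-Gordon equation $v_{z\bar z}+\frac12\sinh2v=0$.

From $\Theta=dz^2$ and $|N_x|^2+|N_y|^2=2(1+\kappa^2)e^{2v}$ we get
\[
\langle N_x,N_y\rangle=0,\qquad |N_x|^2=4\cosh^2v,\qquad |N_y|^2=4\sinh^2v .
\]
Therefore $\Phi$ is harmonic and conformal, with metric $4\cosh^2v\,|dz|^2$, and
\[
C_1=C_2=\frac{Ke^{2v}}{4\cosh^2v}=\tanh v.\qedhere
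\]
\end{proof}

\section{Projections of minimal surfaces of $\s^2\times\s^2$}\label{sec:proj}

We begin with the averaging procedure. Let $X\subset C^\infty(\C,\s^2)$ be invariant under translations and compact for smooth convergence on compact sets. Let $\mu$ be an ergodic invariant probability measure on $X$.

A \emph{stationary form} is a family $\alpha=(\alpha_F)_{F\in X}$ of differential forms on $\C$, Borel in $(F,z)$, such that
\[
\alpha_{F(\cdot+t)}=\alpha_F(\cdot+t),\qquad \sup_{F\in X}\int_{|z|<1}|\alpha_F|<\infty .
\]
It is \emph{regular} if the $\alpha_F$ are smooth and each of their derivatives is bounded independently of $F$. The $\mu$-average of $\alpha_F$ is translation invariant, so it is a form $\E\alpha$ with constant coefficients. Consequently,
\begin{equation}\label{eq:exact}
\text{the $\mu$-average of the distribution $d\alpha_F$ is zero.}
\end{equation}

\begin{lemma}\label{lm:mean}
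Let $\alpha$ and $\beta$ be stationary $1$-forms, closed in the sense of distributions, with $\beta$ regular. Then $\E(\alpha\wedge\beta)=\E\alpha\wedge\E\beta$.
\end{lemma}

\begin{proof}
For $t\in\C$, the function $\psi(z)=\int_0^1\alpha(z+st)(t)\,ds$ is stationary and $d\psi=\alpha(\cdot+t)-\alpha$. Applying \eqref{eq:exact} to $\psi\beta$ we obtain
\[
\E(\alpha\wedge\beta)=\E\bigl(\alpha(\cdot+t)\wedge\beta\bigr)=\E\bigl(\alpha\wedge\beta(\cdot-t)\bigr).
\]
Now average over $|t|<r$. The averages of $\beta(\cdot-t)$ are uniformly bounded, and by the mean ergodic theorem they converge in measure to $\E\beta$ as $r\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\begin{theorem}\label{thm:proj}
Let $\Phi=(\Phi_1,\Phi_2):\Sigma\to\s^2\times\s^2$ be a complete minimal immersion of a simply connected surface with $\sup C_j^2<1$, $j=1,2$. Then $\Sigma$ can be identified with $\C$ so that the Hopf differential of $\Phi_1$ is $dz^2$. Moreover:
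\begin{enumerate}[(i)]
\item The closure of $\Phi_1(\C)$ contains a great circle.
\item If no limit of translates $\Phi_1(\cdot+t_n)$ is constant along a curve, then there is a great circle all of whose points are stable values of $\Phi_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:hopf}, the flat metric defined by the Hopf differential is comparable with the induced one. This gives the identification with $\C$ and a bound for $|\nabla\Phi_1|$. Elliptic regularity then bounds all the derivatives of $\Phi_1$.

So the closure of the set of translates of $\Phi_1$ is compact, and it carries an ergodic invariant probability measure $\mu$. Let $X$ be the support of $\mu$. Every $F\in X$ is harmonic with Hopf differential $dz^2$, and hence $dF$ never vanishes. The set
\[
\mathcal G=\bigcup_{F\in X}F(\C)=\{F(0):F\in X\}
\]
is compact and lies in the closure of $\Phi_1(\C)$.

To prove (i) we take $Z=\s^2\setminus\mathcal G$, which is open. To prove (ii) we take as $Z$ the set of points which are stable values of no $F\in X$. This set is closed and contains $\s^2\setminus\mathcal G$. In both cases it is enough to find a great circle disjoint from $Z$, and so we may assume that $Z$ is infinite.

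Every $p\in Z$ has the following properties, trivially in case (i), and by Lemma~\ref{lm:int} and the compactness of $X$ in case (ii):
\begin{itemize}
\item for every $F\in X$ the set $F^{-1}(p)$ is discrete, and the local degree of $F$ at each of its points is zero;
\item $\int_{|z|<1}\dist(F,p)^{-1}$ is bounded independently of $F\in X$.
\end{itemize}
Also, no $F\in X$ takes its values in a great circle through $p$. Otherwise $F$ would be of the form $e^{ih}$, with $h$ a non-constant harmonic function on $\C$, and $F^{-1}(p)$ would contain a curve.

\smallskip
\noindent\emph{Step 1: the mean winding.}
Given different points $p,q\in Z$, let $w:\s^2\to\C\cup\{\infty\}$ be an orientation preserving conformal diffeomorphism with $w(p)=0$ and $w(q)=\infty$. Put
\[
\eta_{pq}=\frac1{2\pi}\,d\arg w,\qquad \eta_{pp}=0 .
\]
These forms do not depend on the choice of $w$, and $\eta_{pq}+\eta_{qr}=\eta_{pr}$. Since $|\eta_{pq}|\leq C/\dist(\cdot,\{p,q\})$, the family $F^*\eta_{pq}$ is stationary.

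It is also closed in the sense of distributions. Indeed, it is smooth and closed outside a discrete set. At a point of this set, the boundary term in Stokes' formula for a test function $\phi$ is $\int_{|z|=r}\phi\,F^*\eta_{pq}$. As the local degree is zero, we may replace $\phi$ by $\phi-\phi(0)$. The term is then bounded by $Cr\int_{|z|=r}|F^*\eta_{pq}|\,ds$, which tends to zero along a sequence $r\to0$ by integrability. We define
\[
k(p,q)=\E(F^*\eta_{pq}),\qquad\text{so that}\qquad k(p,q)+k(q,r)=k(p,r).
\]

Given a circular arc from $p$ to $q$, we can choose $w$ mapping it to the positive real axis. We then write $\vartheta=\frac1{2\pi}\arg w\in[0,1)$, with $\vartheta=0$ at $p$ and $q$. The function $\vartheta\circ F$ is stationary, and the distribution
\[
T=F^*\eta_{pq}-d(\vartheta\circ F)
\]
is closed and supported in the preimage of the closed arc.

\smallskip
\noindent\emph{Step 2: all the windings are parallel.}
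Let $p,q,p',q'\in Z$ be four different points. Join $p$ to $q$ and $p'$ to $q'$ by disjoint closed circular arcs, and let $T,T'$ be the associated distributions. The maps of $X$ are uniformly Lipschitz, so the distance between the supports of $T$ and $T'$ is bounded below independently of $F$.

Convolving with a mollifier of small support, we obtain regular closed stationary forms with disjoint supports. By \eqref{eq:exact} their means are $k(p,q)$ and $k(p',q')$. Thus Lemma~\ref{lm:mean} gives
\begin{equation}\label{eq:par}
k(p,q)\wedge k(p',q')=0 .
\end{equation}

Suppose that $k_2=k(p_2,p_1)$ and $k_3=k(p_3,p_1)$ were linearly independent for some $p_1,p_2,p_3\in Z$. Take a fourth point $p_4\in Z$ and put $k_4=k(p_4,p_1)$. The three ways of pairing these points in \eqref{eq:par} give
\[
k_2\wedge(k_4-k_3)=k_3\wedge(k_4-k_2)=k_4\wedge(k_2-k_3)=0 .
\]
The first two equations say that $k_4=k_2+k_3$, and then the third one is false. Therefore there are a constant $1$-form $\tau\neq0$ and a function $m:Z\to\R$ such that
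\[
k(p,q)=\bigl(m(p)-m(q)\bigr)\tau\qquad\text{for all }p,q\in Z .
\]

\smallskip
\noindent\emph{Step 3: the flux across a geodesic arc.}
For $b\in\R^3$ let $\beta^b=*\langle b,F\times dF\rangle$. This is a regular stationary form, linear in $b$, and it is closed because $F\times\Delta F=0$. Define $a\in\R^3$ by $\tau\wedge\E\beta^b=\langle a,b\rangle\,dx\wedge dy$. By Lemma~\ref{lm:mean},
\begin{equation}\label{eq:flux}
\E(F^*\eta_{pq}\wedge\beta^p)=\bigl(m(p)-m(q)\bigr)\langle a,p\rangle\,dx\wedge dy .
\end{equation}

\begin{quote}
\textbf{Claim:} \emph{Let $\gamma$ be an open geodesic arc of length at most $\pi$ with end points $p,q\in Z$. If $\gamma\cap\mathcal G=\emptyset$, then $m(p)=m(q)$. If $\gamma\cap\mathcal G\neq\emptyset$, then $(m(p)-m(q))\langle a,p\rangle>0$.}
\end{quote}

\noindent\textbf{Proof of the claim.}
Let $\vartheta$ be associated to $\gamma$. In the first case $\vartheta\circ F$ is bounded and is a smooth primitive of $F^*\eta_{pq}$ outside a discrete set. So $T=0$, and \eqref{eq:exact} gives $k(p,q)=0$.

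In the second case, take positively oriented polar coordinates $(\theta,\varphi)$ with pole $p$ such that $\gamma\subset\{\varphi=0\}$. We use the same letters for their compositions with $F$. Then $\beta^p=\sin^2\theta\,{*d\varphi}$.

The set $F^{-1}(\gamma)$ is relatively open in the zero set of $\ell=\langle F,\nu\rangle$, where $\nu$ is normal to the plane of $\gamma$, and we know that $\ell\not\equiv0$. Outside a discrete set it is a smooth curve on which $\nabla\varphi\neq0$, and $\vartheta\circ F$ jumps by $-1$ when this curve is crossed in the direction of $\nabla\varphi$. Hence, as distributions,
\begin{equation}\label{eq:sign}
F^*\eta_{pq}\wedge\beta^p-d\bigl((\vartheta\circ F)\,\beta^p\bigr)=\sin^2\theta\,|\nabla\varphi|\;ds\big|_{F^{-1}(\gamma)} .
\end{equation}
The critical zeros of $\ell$ and the preimages of $p$ and $q$ contribute nothing, because they are isolated and $(\vartheta\circ F)\beta^p$ is bounded.

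The right side of \eqref{eq:sign} is a non-negative measure. Since $\gamma$ meets $\mathcal G$, some $F_0\in X$ crosses $\gamma$ transversally, and after a translation it does so at the origin. For $F$ near $F_0$ the mass of this measure in the unit disc is then bounded below by a positive constant. Such maps form a set of positive measure, as $X$ is the support of $\mu$. Averaging \eqref{eq:sign} and using \eqref{eq:exact} and \eqref{eq:flux}, we obtain the claim.

\smallskip
\noindent\emph{Step 4: conclusion.}
Suppose first that $m$ is not constant. Given $p\in Z$, choose $q\in Z$ with $m(q)\neq m(p)$. The claim shows that $\langle a,p\rangle\neq0$. Thus $a\neq0$, and the great circle orthogonal to $a$ is disjoint from $Z$.

Suppose now that $m$ is constant. By the claim, every open geodesic arc of length at most $\pi$ between points of $Z$ lies in $\s^2\setminus\mathcal G\subset Z$. In particular $Z$ contains no antipodal pair, because $\mathcal G$ has more than two points. So $\{tp:t>0,\ p\in Z\}$ is a convex cone which does not contain the origin. As $Z$ is open or compact, this cone lies in an open half-space, whose boundary gives the required great circle.
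\end{proof}

\section{The Gauss map of a complete surface}\label{sec:gauss}

We denote by $B(x,r)$ the intrinsic discs of $\Sigma$, and by $W_r$ the intrinsic $r$-neighbourhood of a set $W\subset\Sigma$.

\begin{lemma}\label{lm:comp}
Let $f$ be an $H$-surface whose Gauss map omits infinitely many points. Then:
\begin{enumerate}[(i)]
\item $\kappa$ is bounded and no limit of $f$ is a round sphere.
\item $\int_{B(x,1)}|\nabla\log\kappa|\,dA$ is bounded independently of $x$.
\item If $\Sigma$ has discs of arbitrarily large radius without umbilics, then $f$ has a limit satisfying the hypotheses of Lemma~\ref{lm:pair}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\kappa(x_n)\to\infty$. Let $y_n$ maximize $\kappa(y)(1-\dist(y,x_n))$ on the closure of $B(x_n,1)$, and dilate the surface about $f(y_n)$ by the factor $\kappa(y_n)$. A subsequence converges to a complete non-flat minimal surface. Its Gauss map is a non-constant conformal map, so all its values are stable and hence are values of $N$. Thus it omits infinitely many points, which contradicts Fujimoto's theorem \cite{F}. Also, a spherical limit would make $N$ surjective.

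(ii) Otherwise, pass to a limit based at points where the integral diverges. The induced metrics converge smoothly, so locally they have conformal parameters which converge smoothly. In them $\Theta=h_n\,dz^2$, and $h_n\to h$ with $h\not\equiv0$ by (i). On a smaller disc, $h_n$ is a polynomial of bounded degree times a function with bounded logarithmic derivative. Hence $\int|h_n'/h_n|$ is bounded, which is a contradiction.

(iii) Take a simply connected limit $f_\infty$ based at the centres of those discs. By (i) and Hurwitz's theorem, neither $f_\infty$ nor any of its limits has an umbilic. Therefore $\inf\kappa>0$ on $f_\infty$.
\end{proof}

\begin{definition}\label{def:exc}
An $H$-surface is \emph{exceptional} if $\kappa$ is bounded and there are $R,c>0$ such that every disc $B(x,R)$ contains an umbilic and
\begin{equation}\label{eq:iso}
\Area(W_R)\geq(1+c)\Area(W)\quad\text{for every bounded open set }W\subset\Sigma .
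\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be an $H$-surface which is not exceptional. Then:
\begin{enumerate}[(i)]
\item The closure of its Gauss image contains a great circle.
\item Either its Gauss image contains a neighbourhood of a great circle, or some limit of $f$ is tangent to a plane along a curve.
\end{enumerate}
\end{theorem}

\begin{remark}
Circular cylinders are tangent to a plane along each ruling. Theorem~\ref{thm:counter} shows that the second alternative in (ii) cannot be reduced to them.
\end{remark}

\begin{proof}
Suppose that (i) or (ii) fails. Then $N$ omits infinitely many points, and Lemma~\ref{lm:comp} applies. We are going to show that $f$ is exceptional.

Assume first that there are arbitrarily large discs without umbilics. By Lemmas~\ref{lm:comp}.(iii) and~\ref{lm:pair}, the Gauss map $N_\infty$ of a limit of $f$ is the first factor of a minimal immersion as in Theorem~\ref{thm:proj}. The image of $N_\infty$ lies in the closure of $N(\Sigma)$, and its stable values form an open subset of $N(\Sigma)$. Moreover, by \eqref{eq:ken}, every limit of translates of $N_\infty$ is the Gauss map of a limit of $f$. So Theorem~\ref{thm:proj} proves both (i) and (ii), against our assumption.

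Hence there is $R$ such that every disc $B(x,R)$ contains an umbilic. Next we choose $p\notin N(\Sigma)$ such that
\[
\sup_x\int_{B(x,1)}\dist(N,p)^{-1}\,dA<\infty .
\]
If (i) fails, any point outside the closure of $N(\Sigma)$ serves. If (ii) fails, any omitted point serves, by Lemma~\ref{lm:int} and the compactness of limits.

In polar coordinates with pole $p$, the form $\eta=-(1+\cos\theta)\,d\varphi$ is smooth on $\s^2\setminus\{p\}$. It satisfies $d\eta=\omega$ and $|\eta|\leq2/\theta$. Thus $K\,dA=d(N^*\eta)$ and, using Lemma~\ref{lm:comp}.(ii),
\begin{equation}\label{eq:loc}
\int_{B(x,1)}\bigl(|\nabla\log\kappa|+2|N^*\eta|\bigr)dA\leq C\qquad\text{for all }x\in\Sigma .
\end{equation}
Since $\kappa$ is bounded, the areas of the discs of any fixed radius are bounded above and below by positive constants.

Let $W$ be a bounded open set. Consider the Lipschitz function
\[
\chi=\min\bigl\{1,\max\{0,R+2-\dist(\cdot,W)\}\bigr\},
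\]
whose gradient is supported in $S=\{R+1\leq\dist(\cdot,W)\leq R+2\}$. Testing \eqref{eq:umb} with $\chi$ we get
\[
2\pi\sum_xd_x\chi(x)=-\int\langle\nabla\chi,\nabla\log\kappa\rangle\,dA+2\int d\chi\wedge N^*\eta
\leq\int_S\bigl(|\nabla\log\kappa|+2|N^*\eta|\bigr)dA .
\]
The discs of radius $R$ centred at the umbilics of $W_R$ cover $W$. So the left side is at least $c'\Area(W)$, with $c'>0$ independent of $W$.

To bound the right side, take a maximal $1$-separated subset of $S$. The unit discs centred at its points cover $S$, and the discs of radius $1/2$ are disjoint and lie in $W_{R+3}\setminus W$. By \eqref{eq:loc}, the right side is at most $C'\Area(W_{R+3}\setminus W)$. This proves \eqref{eq:iso} with $R+3$ in place of $R$, and so $f$ is exceptional.
\end{proof}

\begin{corollary}\label{cor:classes}
The conclusions of Theorem~\ref{thm:main} hold for every $H$-surface which has finitely many umbilics, or has subexponential intrinsic area growth, or is parabolic, or is embedded.
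\end{corollary}

\begin{proof}
Let $f$ be exceptional. By \eqref{eq:iso}, $\Sigma$ is not compact, and so it has infinitely many umbilics. Iterating \eqref{eq:iso} on concentric discs shows that its area grows exponentially.

A complete connected embedded surface with non-zero constant mean curvature and bounded curvature is proper, and its area in a Euclidean ball of radius $r\geq1$ is at most $Cr^3$ \cite{MT1,MT2}. Hence $f$ is not an embedding.

Finally, take a maximal $1$-separated subset of $\Sigma$ and join the points at distance at most $R+3$. This graph has bounded valence and is roughly isometric to $\Sigma$. Applying \eqref{eq:iso} to unions of unit discs centred at vertices, we see that the graph satisfies a linear isoperimetric inequality, and so it is transient. As $\Sigma$ has bounded curvature and positive injectivity radius, Kanai's theorem \cite{Ka} says that $\Sigma$ is not parabolic.
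\end{proof}

\section{Doubly periodic surfaces}\label{sec:periodic}

We say that a conformally parametrized $H$-surface $f:\C\to\R^3$ is \emph{doubly periodic} if its two fundamental forms are invariant under a lattice $\Gamma$. No closing condition is imposed on $f$. The universal coverings of the helicoidal surfaces are examples, because for them the function $v$ of Lemma~\ref{lm:pair} is a periodic function of one linear variable.

\begin{theorem}\label{thm:periodic}
The Gauss image of a doubly periodic $H$-surface contains a great circle. It contains a neighbourhood of a great circle unless the surface itself is tangent to a plane along a curve.
\end{theorem}

\begin{proof}
Translations by $\Gamma$ are induced by rigid motions of $\R^3$. So $N(z+\gamma)=\rho(\gamma)N(z)$ for a homomorphism $\rho:\Gamma\to SO(3)$, and the universal covering of every limit of $f$ is congruent to $f$. The area growth is quadratic, so Corollary~\ref{cor:classes} gives the second assertion. It also gives the first one when $\rho(\Gamma)$ is finite, because then $N(\C)$ is compact.

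If the abelian group $\rho(\Gamma)$ is infinite, it is a dense subgroup of the rotations about an axis, which we take to be $e_3$. It is then enough to show that $N(\C)$ contains an arc of the equator. This is clear if $N_3\equiv0$. Otherwise $N_3$ changes sign, because it is defined on $\C/\Gamma$ and satisfies $\Delta N_3+|\nabla N|^2N_3=0$.

Suppose that $N$ is constant along every arc of $\{N_3=0\}$. As $dN\neq0$, two such arcs cannot cross, and so $\nabla N_3\neq0$ on this set. Take one of its closed curves in $\C/\Gamma$, and lift it to a path $\sigma$ from $z_0$ to $z_0+\gamma_0$. On $\sigma$, the map $N$ is equal to a point $P$ of the equator. Hence $\rho(\gamma_0)P=P$, and so $\rho(\gamma_0)$ is the identity.

The closed form $*(N\times dN)$ is therefore invariant under $\gamma_0$, and
\[
b=\int_z^{z+\gamma_0}*(N\times dN)
\]
does not depend on $z$. Replacing $z$ by $z+\gamma$ we get $\rho(\gamma)b=b$ for all $\gamma\in\Gamma$, so $b$ is parallel to $e_3$. However, computing along $\sigma$,
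\[
\langle b,P\times e_3\rangle=\pm\int_\sigma|\nabla N_3|\,ds\neq0,
\]
which is a contradiction.
\end{proof}

To finish, we disprove (B). In terms of the pairing, we deform the doubly covered vertical cylinder of $\s^2\times\R$ over the equator into minimal annuli which still contain a vertical line, and whose projection to $\s^2$ is pinched at the foot of that line.

\begin{theorem}\label{thm:counter}
For every $\varepsilon>0$ there is a properly immersed $H$-surface $\s^1\times\R\to\R^3$, without umbilics and different from a circular cylinder, whose Gauss image lies in the band $\{|x_3|<\varepsilon\}$ and meets the closed half great circle
\[
M=\{(x_1,x_2,x_3)\in\s^2: x_2=0,\ x_1\geq0\}
\]
only at $(1,0,0)$. In particular, its Gauss image contains no neighbourhood of any great circle.
\end{theorem}

\begin{remark}
These surfaces are doubly periodic, and so they belong to the finite type class of Pinkall and Sterling \cite{PS}. We expect them to be among the surfaces with planar lines of curvature of Abresch \cite{A}. What we claim as new is the property of their Gauss image.
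\end{remark}

\begin{proof}
For $\lambda>0$, consider on $\R^2$ the conformal parameter $z=x+iY$, where $Y=y/\sqrt\lambda$. The map
\[
N=\bigl(\cos\psi\cos(x+\xi),\ \cos\psi\sin(x+\xi),\ \sin\psi\bigr)
\]
is harmonic if $G(\lambda,\psi,\xi)=(G_1,G_2)=0$, where
\begin{align*}
G_1&=\psi_{xx}+\lambda\psi_{yy}+\sin\psi\cos\psi\,\bigl((1+\xi_x)^2+\lambda\xi_y^2\bigr),\\
G_2&=\bigl(\cos^2\psi\,(1+\xi_x)\bigr)_x+\lambda\bigl(\cos^2\psi\,\xi_y\bigr)_y .
\end{align*}
Let $\mathcal X^k$ be the space of pairs $(\psi,\xi)$ of $C^{k,1/2}$ functions which are odd and $4\pi$-periodic in $x$, even in $y$, and satisfy
\[
\psi(x,y+\pi)=-\psi(x,y),\qquad \xi(x,y+\pi)=\xi(x,y).
\]
Then $G:(0,\infty)\times\mathcal X^2\to\mathcal X^0$ is smooth and $G(\lambda,0,0)=0$. Its linearization there is the Fredholm operator of index zero
\[
L_\lambda(\psi,\xi)=(\psi_{xx}+\lambda\psi_{yy}+\psi,\ \xi_{xx}+\lambda\xi_{yy}).
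\]

The admissible Fourier modes are $\sin(jx/2)\cos(ly)$ with $j\geq1$ and $l\geq0$, where $l$ is odd for $\psi$ and even for $\xi$. The second component of $L_\lambda$ is invertible. For $\lambda=3/4$, the first one vanishes exactly when $j^2+3l^2=4$, that is, when $j=l=1$. So the kernel of $L_{3/4}$ is spanned by
\[
w_0=(\sin(x/2)\cos y,\ 0),
\]
and its range is the $L^2$-orthogonal complement of $w_0$. Moreover, $(\partial_\lambda L_\lambda)w_0=-w_0$ is not in this range.

These are the hypotheses of the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR}. It provides solutions of $G=0$, for small $s\neq0$, with
\[
\lambda=3/4+o(1),\qquad (\psi,\xi)=sw_0+o(s)\quad\text{in }\mathcal X^2 .
\]
They are smooth by elliptic regularity.

Let $f$ be given by \eqref{eq:ken} in the parameter $z$. For $s=0$ we have $|f_x|=1/2$, $f_Y=e_3/2$ and $\Theta=\frac14dz^2$. So for small $s$, $f$ is a doubly periodic $H$-surface without umbilics, and $|N_3|<\varepsilon$.

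The form $df$ is invariant under $4\pi\Z\times2\pi\Z$. On the line $y=0$ we have $N_y=0$ and hence $2f_x=N_x$, so $f$ is $4\pi$-periodic in $x$. Its period in $y$ is close to $\pi e_3/\sqrt\lambda\neq0$. Thus $f$ defines a proper immersion of $\s^1\times\R$.

The symmetries give $\psi(x,\pi/2)=0$, so the Gauss image contains the equator. As $\psi\not\equiv0$, it also contains other points. Therefore the surface is not a circular cylinder.

Finally, $\psi$ and $\xi$ vanish for $x\in2\pi\Z$, and $x+\xi$ is strictly increasing in $x$ for small $s$. Hence $N(x,y)\in M$ if and only if $x\in2\pi\Z$, and in that case $N(x,y)=(1,0,0)$. Every great circle meets $M$. So a great circle contained in the Gauss image passes through $(1,0,0)$, and this is not an interior point of the image.
\end{proof}

\end{document}
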